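\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{The Finality Time of Fast Mining Blockchains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the longest chain rule for $N$ miners on an arbitrary network, in the fast mining regime of Bowden, Gazi, de Gier and Taylor (2026). Suppose that chains grow at a bounded rate and can cross the network in time $\Delta\ge\log N$. We prove that, with high probability, all miners agree permanently on everything mined more than $\Delta^C\exp(C\sqrt{\log N\log\Delta})$ time units ago. Earlier bounds were exponential in $N$. On graphs of bounded degree the finality time is therefore always polynomial in $N$, and it is $N^{o(1)}$ if and only if the diameter is $N^{o(1)}$. For a wide range of $\Delta$ we construct communication schedules which show that the bound is optimal up to the value of $C$. Finally, we show that neighbouring miners typically disagree on a bounded number of blocks whenever balls of radius $r$ contain $\exp(o(\log^2r))$ miners, and that this fails on the complete graph.
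\end{abstract}

\section{Introduction}

Under the longest chain rule, each miner keeps a \emph{local blockchain} and changes it in two situations.
\begin{enumerate}
\item When it mines a block, it appends that block to its chain.
\item When it hears of a strictly longer chain, it discards its own and adopts the longer one.
\end{enumerate}
If blocks are rare, a new block usually reaches everybody before the next one appears, and agreement is quickly restored. In a \emph{fast mining} blockchain each of the $N$ miners produces blocks about as often as it communicates. Many rival chains are then alive at all times, and it is not clear how long one must wait before a block can be trusted.

Bowden, Gazi, de Gier and Taylor \cite{BGGT} introduced a Markov model of this regime on the complete graph and asked whether the miners ever agree. They proved that the state in which all local blockchains coincide is positive recurrent. Their bound on the waiting time is exponential in $N$, and they observed that this state is indeed very rare. They went on to show that the heights form a travelling wave as $N\to\infty$. The heights, however, do not tell us which blocks the chains contain.

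A ledger does not need all chains to coincide. It needs them to have a common block of recent origin, because that block and its ancestors can never again be abandoned. We call the time required for this the \emph{finality time}, and we determine how large it can be. Suppose that chains grow at a bounded rate and can cross the network in time $\Delta$. Theorem~\ref{thm:upper} bounds the finality time by
\begin{equation}\label{eq:intro}
\Delta^C\exp\Big(C\sqrt{\log N\,\log\Delta}\Big).
\end{equation}
No symmetry is assumed, the miners may have different rates, and the network may change with time. For the model of \cite{BGGT}, for random regular graphs and for all expanders of bounded degree, \eqref{eq:intro} is smaller than every power of $N$.

The form of \eqref{eq:intro} is not an artefact of the proof. Theorem~\ref{thm:lower} gives communication schedules whose finality time is at least $\exp(c\sqrt{\log N\log\Delta})$. In particular, a polylogarithmic propagation delay does not guarantee a polylogarithmic finality time.

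It is also suggested in \cite{BGGT} that miners typically agree on all but a bounded number of blocks. On the complete graph this is not so (Proposition~\ref{prop:complete}). Theorem~\ref{thm:local} shows that it is true for neighbouring miners on every network of volume growth $\exp(o(\log^2r))$, which includes tori of every dimension.

The proofs treat a local blockchain as an optimal path in last passage percolation. We condition on everything except the blocks on this path, and show that their number fluctuates so much that no disjoint rival can keep level with it.

\subsection{Outline of paper}
Section~\ref{sec:model} defines the model. Section~\ref{sec:geo} describes the conditional law of the blocks on a local blockchain. Section~\ref{sec:upper} proves \eqref{eq:intro}, Section~\ref{sec:local} treats neighbouring miners, and Section~\ref{sec:lower} gives the matching construction. Three technical lemmas are proved in the appendix.

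\section{Blockchain mining on a network}\label{sec:model}

\subsection{The model}
There are $N\ge2$ miners. At time $0$ they all hold only the genesis block. We write $h_x(t)$ for the height of the local blockchain of miner $x$.

\subsubsection{Mining}
Miner $x$ mines blocks at the points of a Poisson process of rate $\lambda_x$, independently of the other miners. We choose the unit of time so that $\lambda_x\ge1$ for all $x$.

\subsubsection{Block propagation}
A \emph{schedule} consists of a locally finite set of communication times and, for each such time and each miner $y$, an ordered and possibly empty list of senders. Miner $y$ goes through its list. It adopts the chain that a sender held just before that time whenever this chain is strictly longer than its current one. The schedule may be random, but it is independent of the mining processes.

\subsubsection{Finality}
The network is \emph{$T$-final at time $t$} if some block mined after time $t-T$ belongs to all $N$ local blockchains at time $t$. Every later chain extends one of these, so the fate of every block mined before $t-T$ is then settled. The \emph{finality time} $T_{\rm fin}$ is the infimum of those $T$ for which this event has probability at least $1/2$ at every $t\ge T$.

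\subsection{Paths and regular schedules}
The communication times cut a time interval $J$ into \emph{slots}. We may add further cuts whenever convenient. A \emph{path} over $J$ assigns a miner to each slot, in such a way that consecutive miners $x,y$ are either equal, or $x$ is on the list of $y$ at the time separating the two slots. We call the second possibility a \emph{jump}. The blocks \emph{on} the path are those mined in each slot by its assigned miner, and their number is the \emph{weight} of the path. Let $H(J)$ be the largest weight of a path over $J$, and let $|J|$ be the duration of $J$.

\begin{defn}
Let $\Delta\ge\max\{2,\log N\}$ and $\kappa>0$. The schedule is \emph{$(\Delta,\kappa)$-regular} if the following conditions hold.
\begin{itemize}
\item[(B)] For all miners $x,y$, all integers $j\ge1$ and all $J$ with $|J|=j\Delta$, there is a path over $J$ from $x$ to $y$ with probability at least $1-2^{-j}$.
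\item[(G)] $\E\,\e^{H(J)}\le\e^{\kappa|J|}$ whenever $|J|\ge\Delta$.
\end{itemize}
\end{defn}

Condition (B) says that $\Delta$ is a broadcast time, and (G) bounds the growth rate of a chain.

\subsection{Example: gossip networks}
In a \emph{gossip network}, miner $x$ sends its chain to $y$ at the points of an independent Poisson process of rate $\omega_{xy}\ge0$. We say that the rates are bounded by $\rho$ if $\lambda_y\le\rho$ and $\sum_x\omega_{xy}\le\rho$ for every $y$. The model of \cite{BGGT} is the case $\lambda_x=1$, $\omega_{xy}=\omega/(N-1)$.

\begin{lm}\label{lm:gossip}
Consider a gossip network with rates bounded by $\rho$. Let $Z$ be the largest weight, or the largest number of jumps, of a path of duration $t$ that ends at a given miner. Then $\E\,\e^Z\le\e^{3\rho t}$. Consequently {\rm(G)} holds with $\kappa=3\rho+1$. Moreover, {\rm(B)} holds as soon as it holds for $j=1$.
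\end{lm}

\begin{proof}
Follow the paths backwards in time. Each of them produces a new path, with one more jump, at rate at most $\rho$. Hence the expected number of paths is at most $\e^{\rho t}$, and the expected sum of $\e^{\text{jumps}}$ over all paths is at most $\e^{\e\rho t}$. Given the schedule, each path satisfies $\E\,\e^{\text{weight}}\le\e^{(\e-1)\rho t}$. This gives both bounds on $Z$. Summing over the $N\le\e^{\Delta}$ endpoints gives (G). For (B), make $j$ independent attempts.
\end{proof}

\section{Geodesics and their constraints}\label{sec:geo}

\subsection{Local blockchains as geodesics}
Fix a time interval $I$ and a miner $z$. Let $g(x)$ be the height of $x$ at the start of $I$. If an endpoint of $I$ is a communication time, we start just after it and stop just before it.

Rank the paths over $I$ that end at $z$ by their \emph{score}, which is $g(\text{first miner})$ plus the weight. To break a tie, look at the last slot in which the two paths differ. In the next slot both are at the same miner $y$. We prefer the path that was already at $y$, and otherwise the path whose miner comes first on the list of $y$. The best path is the \emph{geodesic} $\gamma$. By induction over the slots, the blocks mined during $I$ that lie in the chain of $z$ at the end of $I$ are exactly the blocks on $\gamma$.

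\subsection{Difference constraints}
Fix the schedule and a path $\pi$ over $I$ that ends at $z$. The \emph{exterior} of $\pi$ consists of the schedule and all mining events that are not on $\pi$. It determines $g$. Number the slots consecutively, let $w_\tau$ be the number of blocks on $\pi$ in slot $\tau$, and put $S_\tau=w_1+\dots+w_\tau$. Given the exterior, the $w_\tau$ are independent Poisson variables. We write $\PP_\pi$ and $\E_\pi$ for this conditional law. The interval made of the slots $l+1,\dots,r$ is denoted by $J=[l,r]$, and $S_J=S_r-S_l$.

A \emph{detour} of $\pi$ is a path ending at $z$ that differs from $\pi$ on exactly one run of consecutive slots $\sigma+1,\dots,\tau$. The path $\pi$ beats this detour if and only if
\begin{equation}\label{eq:constraint}
S_\tau-S_\sigma\ge c,
\end{equation}
where the integer $c$ is determined by the detour and the exterior. We call \eqref{eq:constraint} a \emph{constraint}. It is \emph{inside} $[l,r]$ if $l<\sigma$ and $\tau<r$, and it \emph{covers} $[l,r]$ if $\sigma\le l$ and $\tau\ge r$. For a family $\D$ of constraints, $U(\D)$ is the event that they all hold. We write $U_J$ for the event that all constraints not covering $J$ hold. Note that $U_J\subset U_{J'}$ when $J'\subset J$.

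\begin{lm}\label{lm:detours}
The path $\pi$ is the geodesic if and only if all its constraints hold. If the constraints inside $J$ hold, then the restriction of $\pi$ to $J$ is the best path over $J$ with its first and last miners. For each $J$, at most $N^6$ paths satisfy $U_J$.
\end{lm}

\begin{proof}
Suppose that $\pi'$ beats $\pi$, and split the slots on which they differ into maximal runs. Each run gives a detour, and the changes of score add up. So either some detour has a larger score than $\pi$, or they all have the same score as $\pi$ and the last one wins the tie. This proves the first two statements. By the second, a path satisfying $U_J$ is determined by its first and last miners in $J$ and in the two components of $I\setminus J$.
\end{proof}

\subsection{Adding and removing blocks}
Let $W=[l,r]$, and let $\D$ be a family that contains all constraints inside $W$. Define
\begin{equation}\label{eq:q}
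q(k)=\PP_\pi\big(U(\D),\ S_W=k\ \big|\ w\text{ outside }W\big).
\end{equation}

\begin{lm}\label{lm:q}
\begin{itemize}
\item[(i)] $q(k+1)\ge|W|\,q(k)/(k+1)$ for $k\ge0$.
\item[(ii)] Let $d\ge0$ be an integer. Change the weights to the left of $W$ so that each sum $S_l-S_\sigma$, $\sigma<l$, decreases by an amount in $[0,d]$, and let $q'$ be the resulting function \eqref{eq:q}. Then, for all $k$ and all $n\ge0$,
\[
q'(k+d+n)\,q(k)\le q'(k+d)\,q(k+n).
\]
In particular, $q(k+n)/q(k)$ is non-increasing in $k$ on the support of $q$.
\item[(iii)] Let $d\in\Z$. For $w\in U(\D)$ with $q(S_W+d)>0$, one can choose a random $w'\in U(\D)$ that agrees with $w$ outside $W$, such that $S'_W=S_W+d$ and every $S'_\tau-S_\tau$ lies between $0$ and $d$. The choice can be made so that, for every $F\ge0$,
\begin{equation}\label{eq:move}
\E_\pi\Big[\one_{U(\D)}\frac{q(S_W+d)}{q(S_W)}\,F(w')\Big]\le\E_\pi F(w).
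\end{equation}
If $d>0$, then $w'$ satisfies every constraint that $w$ satisfies.
\end{itemize}
\end{lm}

\begin{proof}
See Appendix~\ref{app:q}.
\end{proof}

We refer to the operation in (iii) as \emph{adding} $d$ blocks in $W$, or \emph{removing} $-d$ blocks.

\begin{remark}
Parts (ii) and (iii) are instances of the log-concavity and monotonicity of height functions with convex interactions; see Sheffield \cite{Sheffield}. They rest on \cite{AD,Holley}. Modifying the environment along a geodesic is a standard device in first passage percolation \cite{vdBK,DEP}.
\end{remark}

\section{An upper bound on the finality time}\label{sec:upper}

\begin{thm}\label{thm:upper}
For every $\kappa$ there is a constant $C$ with the following property. For any $(\Delta,\kappa)$-regular schedule on $N$ miners, let
\[
T=\Delta^C\exp\Big(C\sqrt{\log N\,\log\Delta}\Big).
\]
Then, for every $t\ge T$, the network is $T$-final at time $t$ with probability at least $1-1/N$.
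\end{thm}

By (G), the number of blocks in a chain that are not yet final is then $O(T)$ with high probability.

\begin{cor}\label{cor:gossip}
In the model of \cite{BGGT}, $T_{\rm fin}\le\exp(O(\sqrt{\log N\log\log N}))$. For gossip on connected graphs of bounded degree, with fixed rates per miner and per edge,
\begin{itemize}
\item[(i)] $T_{\rm fin}\le N^{O(1)}$;
\item[(ii)] $T_{\rm fin}\le\exp(O(\sqrt{\log N\log\log N}))$ if the diameter is $(\log N)^{O(1)}$;
\item[(iii)] $T_{\rm fin}=N^{o(1)}$ if and only if the diameter is $N^{o(1)}$.
\end{itemize}
\end{cor}

\begin{proof}
On the complete graph, the expected time to reach every miner is $\sum_{k<N}(N-1)/(\omega k(N-k))=O(\log N)$. On a graph of bounded degree, the expected time to travel along a shortest route is at most a constant times the diameter. Markov's inequality and Lemma~\ref{lm:gossip} give regularity, and Theorem~\ref{thm:upper} gives the upper bounds. Conversely, if two miners at distance $r$ share a block mined in the last $T$ time units, then one of their geodesics makes at least $r/2$ jumps in that time. By Lemma~\ref{lm:gossip} this has probability at most $2\e^{3\rho T-r/2}$.
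\end{proof}

\begin{remark}
The standard analyses of the longest chain rule \cite{GKL,PSS,Dembo} rely on blocks that have no competitor within one propagation delay. Such blocks are exponentially rare in $N$ in the fast mining regime. Those papers allow an adversary who mines and who chooses delays after seeing the blocks, whereas our miners are honest and our schedule is independent of the mining. Gopalan, Sankararaman, Walid and Vishwanath \cite{GSWV} treat general graphs, but with blocks arriving slowly enough for all miners to catch up repeatedly.

On the complete graph the heights form the particle system of Baryshnikov and Stolyar \cite{BS}, which is a noisy Fisher--KPP front. Brunet, Derrida, Mueller and Munier \cite{BDMM} predicted that ancestral lines in such fronts meet on the time scale $(\log N)^3$; see \cite{BBS,Maillard} for rigorous results on branching Brownian motion. Theorem~\ref{thm:upper} does not reach this scale, and Theorem~\ref{thm:lower} shows that polylogarithmic bounds cannot hold in its generality.
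\end{remark}

\subsection{Outline of proof of Theorem~\ref{thm:upper}}
Two geodesics that share no block must have nearly equal weights over every interval, because either could otherwise be improved by joining the other. We contradict this by showing that many blocks can be added to one of them at a bounded cost in probability. We call an interval \emph{$n$-stiff} if adding $n$ blocks in it is expensive. There are three steps.
\begin{enumerate}
\item Lemma~\ref{lm:riesz} shows that a unit step added to a sequence of oscillation $B$ can be detected once the sequence has length $\e^{C\sqrt B}$.
\item Lemma~\ref{lm:rec} divides an $n$-stiff interval into $\e^{C\sqrt a}$ parts. Either some part is $(n/2)$-stiff, or the block count fluctuates strongly. In the second case we can remove blocks, and we find $\e^{2a}$ times as many paths with an $8n$-stiff part.
\item The first alternative cannot continue below $n=1$, by (G). The second can occur only $O((\log N)/a)$ times, because there are at most $N^6$ paths to count. So stiffness at $n=2^L$ cannot persist on intervals longer than about $\exp(C\sqrt a\,(L+(\log N)/a))$. Proposition~\ref{prop:stiff} makes the best choice of $a$.
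\end{enumerate}

\subsection{Preliminary estimates}
In this subsection we assume (G) but not (B). Constants depend only on $\kappa$. Put $\beta=1/(\kappa+3)$, so that $\beta\le1/3$.

Let $q\not\equiv0$ be a function of the form \eqref{eq:q}. Its \emph{$n$-threshold} is the least $k$ with $q(k+n)<\beta q(k)$. This exists because $q$ is bounded by a Poisson mass function. If $k^*$ is the $n$-threshold, $q(k)>0$ and $j\ge0$, then Lemma~\ref{lm:q} gives
\begin{equation}\label{eq:threshold}
q(k+jn)\le\beta^jq(k)\ \text{ if }k\ge k^*,\qquad
q(k+jn)\ge\beta^jq(k)\ \text{ if }k+(j-1)n<k^*.
\end{equation}

\begin{defn}[Stiffness]
Let $q_J$ be the function \eqref{eq:q} with $W=J$ and $U(\D)=U_J$, and let $k_J(n)$ be its $n$-threshold. The interval $J$ is \emph{$n$-stiff} for $\pi$ if $U_J$ holds and $S_J\ge k_J(n)$. Let
\[
m(J,n)=\E\sum_\pi\PP_\pi(J\text{ is $n$-stiff})
\]
be the expected number of paths for which $J$ is $n$-stiff.
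\end{defn}

The threshold $k_J(n)$ does not depend on the weights in $J$. If $J$ is $1$-stiff, then $S_J+1>|J|/\beta$ by Lemma~\ref{lm:q}(i). For $|J|\ge\Delta$ this forces $H(J)>(\kappa+1)|J|$. Lemma~\ref{lm:detours} and (G) therefore give
\begin{equation}\label{eq:apriori}
m(J,n)\le N^6,\qquad\text{and}\qquad m(J,1)\le N^6\e^{-|J|}\ \text{ if }|J|\ge\Delta.
\end{equation}

Write $\one_{\ge j}$ for the vector whose $i$th entry is $1$ if $i\ge j$ and $0$ otherwise.

\begin{lm}[Detecting a step]\label{lm:riesz}
There are absolute constants $c_0,B_0>0$ with the following property. Let $B\ge B_0$, let $h\ge\sqrt B$ be an integer, and put $M=4^h$. Then there are continuous functions $p_1,\dots,p_M:\R^M\to[0,1]$ with $\sum_jp_j\equiv1$ such that
\[
\sum_{j=1}^Mp_j(\Phi+\one_{\ge j})\ge\exp\big(c_0h/\sqrt B\big)
\qquad\text{whenever }\max_i\Phi_i-\min_i\Phi_i\le B.
\]
\end{lm}

\begin{proof}
See Appendix~\ref{app:riesz}.
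\end{proof}

\begin{remark}
The functions $p_j$ are Riesz products, in the spirit of Hal\'asz's argument in discrepancy theory \cite{Halasz}. The conflict between small fluctuations and the freedom to insert points is familiar from the rigidity of point processes \cite{HS,GL}.
\end{remark}

For an integer $a$, set $B=32a$. Choose $h=\lceil C\sqrt a\rceil$, with $C$ so large that $h\ge\sqrt B$ and $\beta\exp(c_0h/\sqrt B)\ge4$, and put $M=4^h$. Then fix an integer $a_0$ such that
\begin{equation}\label{eq:a0}
B\ge B_0\quad\text{and}\quad8M\le\e^{a/8}\qquad\text{for all }a\ge a_0.
\end{equation}

\begin{lm}[Recursion]\label{lm:rec}
Let $a\ge a_0$, let $n\ge2$ be even, and divide $J$ into consecutive intervals $J_1,\dots,J_{2M}$. Then
\[
m(J,n)\le2\sum_{i=1}^Mm(J_{2i-1},n/2)+4\beta^{2a}\sum_{i=1}^Mm(J_{2i},8n).
\]
\end{lm}

\begin{proof}
It suffices to prove the corresponding inequality under $\PP_\pi$ for a fixed path and exterior. Let $A$ be the event that $J$ is $n$-stiff, and put $d=8an$. Adding blocks in a subinterval of $J$ preserves $U_J$ and does not change $k_J(n)$. It therefore maps $A$ into $A$.

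Write $J_{2i}=[l_i,r_i]$ and $W_i=J_1\cup\dots\cup J_{2i-1}$. Let $\tilde q_i$ be the function \eqref{eq:q} for the interval $W_i$ and the family of all constraints with $\tau<r_i$. These constraints hold on $U_J$. Let $\tilde k_i$ be the $2n$-threshold of $\tilde q_i$, and define the \emph{excess}
\[
X_i=S_{W_i}-\tilde k_i.
\]
Note that $\tilde k_i$ depends only on the weights in $J_{2i}$ and to the left of $J$. We cover $A$ by four cases.

\medskip\noindent\textbf{Case 1: some $J_{2i-1}$ is $(n/2)$-stiff.}
This has probability at most $\sum_i\PP_\pi(J_{2i-1}\text{ is $(n/2)$-stiff})$.

\medskip\noindent\textbf{Case 2: for some $i$, either $X_i<-d$ or $S_{J_{2i}}+d<k_{J_{2i}}(8n)$.}
Add $d$ blocks in $W_i$ or in $J_{2i}$, respectively. By \eqref{eq:threshold}, the ratio in \eqref{eq:move} is at least $\beta^{4a}$. Starting from $A$, we arrive in $U_J\cap\{S_J\ge k_J(n)+d\}$. Again by \eqref{eq:threshold}, this event has probability at most $\beta^{8a}\PP_\pi(A)$. So each of the $2M$ possibilities contributes at most $\beta^{4a}\PP_\pi(A)$. By \eqref{eq:a0}, the total is at most $\PP_\pi(A)/4$.

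\medskip\noindent\textbf{Case 3: no $J_{2i-1}$ is $(n/2)$-stiff, and $|X_i|\le d$ for all $i$.}
Call this part $A_3$, and put $\Phi_i=2X_i/n$. On $A_3$ the oscillation of $\Phi$ is at most $32a=B$. Add $n/2$ blocks in $J_{2j-1}$. The ratio in \eqref{eq:move} is at least $\beta$. None of the $\tilde k_i$ changes, and $S_{W_i}$ increases by $n/2$ exactly when $i\ge j$. So $\Phi$ becomes $\Phi+\one_{\ge j}$. Taking $F=\one_A\,p_j(\Phi)$ in \eqref{eq:move}, we obtain
\[
\beta\,\E_\pi\big[\one_{A_3}\,p_j(\Phi+\one_{\ge j})\big]\le\E_\pi\big[\one_A\,p_j(\Phi)\big].
\]
Summing over $j$ and using Lemma~\ref{lm:riesz} gives $4\PP_\pi(A_3)\le\PP_\pi(A)$.

\medskip\noindent\textbf{Case 4: for some $i$, both $X_i>d$ and $S_{J_{2i}}+d\ge k_{J_{2i}}(8n)$.}
Fix $i$, write $J'=J_{2i}$, and remove $d$ blocks in $W_i$. By \eqref{eq:threshold}, the ratio in \eqref{eq:move} is at least $\beta^{-4a}$.

The new configuration satisfies $U_{J'}$. Indeed, a constraint that does not cover $J'$ either has $\tau<r_i$ and is preserved by Lemma~\ref{lm:q}(iii), or has $\sigma>l_i$ and is unaffected.

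The weight $S_{J'}$ is unchanged, and each sum $S_{l_i}-S_\sigma$ with $\sigma<l_i$ has decreased by an amount in $[0,d]$. Let $q'$ be the new version of $q_{J'}$. Lemma~\ref{lm:q}(ii) gives
\[
\frac{q'(S_{J'}+2d+8n)}{q'(S_{J'}+2d)}\le\frac{q_{J'}(S_{J'}+d+8n)}{q_{J'}(S_{J'}+d)}<\beta.
\]
So the new configuration lies in $U_{J'}\cap\{S_{J'}\ge k_{J'}(8n)-2d\}$. Split the $2d$ values below the threshold into $2a$ runs of length $8n$. By \eqref{eq:threshold}, this event has probability at most
\[
\sum_{j=0}^{2a}\beta^{-j}\,\PP_\pi(J'\text{ is $8n$-stiff})\le2\beta^{-2a}\,\PP_\pi(J'\text{ is $8n$-stiff}).
\]
By \eqref{eq:move}, the index $i$ thus contributes at most $2\beta^{2a}\PP_\pi(J'\text{ is $8n$-stiff})$.

\medskip
The four cases are exhaustive. Add their contributions and move $\PP_\pi(A)/2$ to the left-hand side.
\end{proof}

\begin{prop}\label{prop:stiff}
There is a constant $C_1$ such that, for every integer $L\ge1$,
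\[
m(J,2^L)\le(N2^L)^{-10}\qquad\text{whenever}\qquad
|J|\ge\ell(L):=\Delta\exp\Big(C_1L+C_1\sqrt{L\log N}\Big).
\]
\end{prop}

\begin{proof}
Take $a=\max\{a_0,\lceil(\log N)/L\rceil\}$. Then $aL\ge(L+\log N)/2$ and $aL=O(L+\log N)$. Divide $J$ into $2M$ equal parts, and repeat this for $100L$ generations. Since $\log M=O(\sqrt a)$ and $\Delta\ge\log N$, we can choose $C_1$ so that all these intervals have length at least $\max\{\Delta,50aL\}$.

For $n\ge2$, Lemma~\ref{lm:rec} provides a part $J'$ of $J$ such that
\[
m(J,n)\le8M\,m(J',n/2)\qquad\text{or}\qquad m(J,n)\le8M\e^{-2a}\,m(J',8n).
\]
Start from $n=2^L$ and apply this until $n=1$ or $100L$ steps have been made. By \eqref{eq:a0}, the factors $8M$ contribute at most $\e^{12.5aL}$.

If we reach $n=1$, then \eqref{eq:apriori} bounds the last term by $N^6\e^{-50aL}$. Otherwise, let $j$ be the number of steps of the second kind. Then $L-(100L-j)+3j>0$, so $j>99L/4$. These steps contribute at most $\e^{-49.5aL}$, and the last term is at most $N^6$. In both cases
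\[
m(J,2^L)\le N^6\e^{-37aL}\le(N2^L)^{-10}.\qedhere
\]
\end{proof}

From now on $S_J$ refers to the geodesic $\gamma$.

\begin{prop}[Anti-concentration]\label{prop:gap}
Let $J_1,\dots,J_p\subset I$ be disjoint intervals of length at least $\ell(L)$. Let $R_1,\dots,R_p$ be real functions of the path $\gamma$ and its exterior. Let $K\ge1$, and suppose that $\delta:=3K/(\beta2^L)\le1/2$. Then
\[
\PP\big(|S_{J_i}-R_i|\le K\text{ for all }i\le p\big)\le\delta^p+2(N2^L)^{-10}.
\]
\end{prop}

\begin{proof}
Put $n=2^L$, and condition on $\gamma$, its exterior and its weights outside $J_i$. The constraints covering $J_i$ only impose a lower bound $k_0$ on $S_{J_i}$. So, by Lemma~\ref{lm:detours}, the conditional law of $S_{J_i}$ is proportional to $q_{J_i}(k)\one_{\{k\ge k_0\}}$. If $k<k_{J_i}(n)$, then log-concavity gives $q_{J_i}(k+j)\ge\beta q_{J_i}(k)$ for $0\le j\le n$. Each such value $k$ therefore has conditional probability at most $1/(\beta n)$.

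Let $P_i$ be the probability that the first $i$ inequalities hold, with $P_0=1$. We have shown that
\[
P_i\le\delta P_{i-1}+\PP(J_i\text{ is $n$-stiff for }\gamma)\le\delta P_{i-1}+m(J_i,n).
\]
Now apply Proposition~\ref{prop:stiff}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Put $\Delta'=\lceil20\log N\rceil\Delta$, $K=2(\kappa+1)\Delta'$ and $p=\lceil10\log N\rceil$. Let $L$ be the least integer with $2^L\ge6K/\beta$. Since $\log N\le\Delta$, we have $L=O(\log\Delta)$. Let $I$ end at time $t$ and consist of $p$ consecutive intervals $J_i$, each of length $\max\{\ell(L),2\Delta'\}$. Then $|I|\le T$ if $C$ is large enough.

Consider the first and the last $\Delta'$ time units of each $J_i$. Let $G$ be the event that, over each of these $2p$ pieces, there is a path from every miner to every other, and no path has weight above $K/2$. By (B) and (G),
\[
\PP(G^c)\le2p\big(N^22^{-20\log N}+\e^{-\Delta'}\big)\le4pN^{-11}.
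\]
On $G$, a path of weight $H(J_i)$ can be rerouted in its first and last pieces so as to have any prescribed endpoints, at a loss of at most $K$. By Lemma~\ref{lm:detours}, every geodesic over $I$ then has weight between $H(J_i)-K$ and $H(J_i)$ over $J_i$.

Let $\gamma$ be the geodesic of miner $z$. Let $R_i$ be the value of $H(J_i)$ after the blocks on $\gamma$ have been erased. This is a function of $\gamma$ and its exterior. Suppose that $G$ occurs and that the geodesic of some other miner shares no block with $\gamma$. That geodesic is unaffected by the erasure, so $H(J_i)-K\le R_i\le H(J_i)$. Hence $|S_{J_i}-R_i|\le K$ for all $i$.

By Proposition~\ref{prop:gap} and a union bound over $z$, the probability that some two chains share no block mined during $I$ is at most
\[
4pN^{-11}+N\big(2^{-p}+N^{-10}\big)\le1/N.
\]
Two chains that share a block agree on all its ancestors. So, outside this event, all $N$ chains have the same first block mined during $I$. A communication at time $t$ itself does not alter this. \qed

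\section{Agreement between neighbouring miners}\label{sec:local}

Let $F_{xy}(t)$ be the number of blocks that lie in exactly one of the local blockchains of $x$ and $y$ at time $t$. We first note that this is unbounded on the complete graph.

\begin{prop}\label{prop:complete}
In the model of \cite{BGGT}, let $s=(\log N)/(4\omega)$ and $x\ne y$. Then $\PP(F_{xy}(t)\ge s/2)\to1$ as $N\to\infty$, uniformly in $t\ge s$.
\end{prop}

\begin{proof}
Explore backwards from time $t$ the sets of miners that have a path to $x$ and to $y$. While these sets are disjoint, their sizes $Z,Z'$ are dominated by independent Yule processes of rate $\omega$, and they meet at rate $2\omega ZZ'/(N-1)$. So they meet within time $s$ with probability at most $\e^{2\omega s}/(N-1)$, which tends to $0$. If they do not meet, the two chains share no block mined after $t-s$. By Lemma~\ref{lm:q}(i), the number of such blocks in the chain of $x$ stochastically dominates a Poisson variable of mean $s$.
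\end{proof}

Networks of moderate growth behave differently. Call $(x,y)$ a \emph{link} if $\omega_{xy}>0$, and let $V_x(k)$ be the number of miners from which $x$ can be reached along at most $k$ links.

\begin{thm}\label{thm:local}
Consider a gossip network with rates bounded by $\rho$, and two miners with $\omega_{xy},\omega_{yx}\ge\omega>0$. Let $t$ be independent of the process and uniform on $[0,t_0]$, for any $t_0>0$. Then, for all $k\ge2$,
\[
\PP\big(F_{xy}(t)>k\big)\le C\exp\Big(-\frac{c\,(\log k)^2}{\log(kV_x(k))}\Big),
\]
where $c>0$ depends only on $\rho$, and $C$ only on $\rho$ and $\omega$.
\end{thm}

The bound does not involve $N$. It tends to zero if $\log V_x(k)=o(\log^2k)$, and it is a negative power of $k$ if the growth is polynomial.

\begin{remark}
Theorem~\ref{thm:local} is a statement about coalescence of geodesics. In planar first passage percolation, coalescence goes back to Licea and Newman \cite{LN}, and quantitative results are due to Dembin, Elboim and Peled \cite{DEP}. These arguments use planarity. For higher dimensions, see the conditional results of Alexander \cite{Alexander} and the question raised in \cite[Remark 1]{BDH}.
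\end{remark}

\subsection{Proof of Theorem~\ref{thm:local}}
We first compare the heights. We have $\frac{d}{ds}\E h_x(s)\ge\omega\,\E(h_y(s)-h_x(s))_+$, while Lemma~\ref{lm:gossip} gives $\E h_x(t_0)\le3\rho t_0$. The same holds with $x$ and $y$ exchanged. Hence
\begin{equation}\label{eq:heights}
\E|h_x(t)-h_y(t)|\le6\rho/\omega.
\end{equation}

Put $T=k/(10\rho)$ and $L=\lfloor c_1(\log k)^2/\log(kV_x(k))\rfloor$, where $c_1\in(0,1)$ is small. By enlarging $C$, we may assume that $L$, and hence $k$, exceeds any given constant. In particular $\log V_x(k)\le(\log k)^2$.

Condition on $t$, and let $I=[(t-T)_+,t]$. By Lemma~\ref{lm:gossip}, outside an event of probability $4\e^{-k/10}$, every path over $I$ ending at $x$ or $y$ has at most $2k/5$ blocks and at most $2k/5$ jumps. In that case $F_{xy}(t)>k$ is possible only if $t>T$ and the two chains share no block mined during $I$. Moreover, the geodesic of $x$ then equals its geodesic $\gamma$ in the subnetwork formed by the $V_x(k)$ miners within $k$ links of $x$.

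This subnetwork satisfies (G) with $\Delta=\max\{2,\log V_x(k)\}$. If $c_1$ is small enough, its value of $\ell(L)$ is at most $T$. Let $R$ be the height that $y$ would have at time $t$ if the blocks on $\gamma$ were erased, minus the value of $g$ at the first miner of $\gamma$. If the two chains share no block mined during $I$, then $h_x(t)-h_y(t)=S_I-R$. Apply Proposition~\ref{prop:gap} with $p=1$ and $K=2^{L/2}$, counting everything outside the subnetwork as part of the exterior. Together with \eqref{eq:heights}, this gives
\[
\PP(F_{xy}(t)>k)\le4\e^{-k/10}+\Big(\frac3\beta+2+\frac{6\rho}{\omega}\Big)2^{-L/2},
\]
which proves the theorem. \qed

\section{A matching lower bound}\label{sec:lower}

\begin{thm}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all large $N$ and all $\Delta$ with
\[
(\log N)^{16}\le\Delta\le\exp\Big(\frac{\log N}{(2\log\log N)^2}\Big).
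\]
There is a deterministic $(\Delta,5)$-regular schedule for $N$ miners of rate $1$ such that, with probability at least $1-1/N$, two given miners share only the genesis block until time $\exp(c\sqrt{\log N\log\Delta})$.
\end{thm}

In this range of $\Delta$, Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the largest finality time of a $(\Delta,5)$-regular schedule is $\exp(\Theta(\sqrt{\log N\log\Delta}))$.

\begin{remark}
The schedule reproduces the hierarchical lattice of Derrida and Griffiths \cite{DG}, with branching numbers chosen to keep the fluctuations small. It depends on time. We do not know whether a gossip network of bounded degree can attain the same bound.
\end{remark}

\subsection{Preliminary estimates}
All variables in this subsection take values in the non-negative integers and are unbounded. The \emph{hazard rate} of $X$ at $s$ is $\PP(X=s)/\PP(X\ge s)$. We say that $X$ is IFR (has increasing failure rate) if this is non-decreasing in $s$. Equivalently, $\log\PP(X\ge s)$ is concave.

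\begin{lm}\label{lm:ifr}
\begin{itemize}
\item[(i)] Sums of independent IFR variables, and maxima of independent copies of an IFR variable, are IFR.
\item[(ii)] Let $X,X'$ be independent and identically distributed, with hazard rate at least $\eta$ at all integers $s\ge s_0$. Then at every $s\ge2s_0$ the hazard rate of $X+X'$ is at least
\[
\eta\Big(1+\frac1{\eta(s-2s_0+1)}\Big)^{-1}.
\]
\end{itemize}
\end{lm}

\begin{proof}
Part (i) is classical \cite{BMP}. Both parts are proved in Appendix~\ref{app:ifr}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Put
\[
\Lambda=\log N,\qquad d=\Big\lceil\sqrt{\Lambda/\log\Delta}\Big\rceil,\qquad
K=\Big\lfloor\frac{\Lambda}{8d}\Big\rfloor,\qquad\ell=\lceil\Lambda^4\rceil,\qquad
\eta_k=\frac{\e^{-3k/d}}{5\Lambda^3}.
\]
Then $2\log\Lambda\le d\le\sqrt\Lambda$ and $1/\eta_K\le5\Lambda^3\Delta^{3/8}$. The time $T=2^K\ell$ satisfies $\exp(c\sqrt{\Lambda\log\Delta})\le T\le N$.

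\subsubsection{The hierarchy}
A group of level $0$ consists of two miners who exchange chains at every integer time. A group of level $k+1$ is a union of $b_k$ groups of level $k$. In addition to the communications within these subgroups, all its members exchange chains at the multiples of $2^{k+1}\ell$. Let $X_k$ be the gain in height of a group of level $k$ over one period of length $2^k\ell$. Then $X_0$ is a sum of $\ell$ independent maxima of two Poisson variables, and $\E X_0=v_0\ell$ for a constant $v_0>1$. The variable $X_{k+1}$ is the maximum of $b_k$ independent copies of $X_k+X_k'$, where $X_k'$ is an independent copy of $X_k$. All these variables are IFR.

We choose the $b_k$, together with integers $u_k$, so that
\begin{equation}\label{eq:invariant}
\PP(X_k<u_k)\le N^{-10},\qquad\text{$X_k$ has hazard rate at least $\eta_k$ on }[u_k+d/\eta_k,\infty),
\end{equation}
and
\begin{equation}\label{eq:sizes}
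b_k\le\e^{7d},\qquad0\le u_{k+1}-2u_k\le4d/\eta_k.
\end{equation}
By Chernoff's bound, $|X_0-v_0\ell|\le\Lambda^3$ with probability at least $1-N^{-10}$. Some value in this range has probability at least $\eta_0$. So \eqref{eq:invariant} holds for $k=0$ with $u_0=\lfloor v_0\ell-\Lambda^3\rfloor$.

Suppose that \eqref{eq:invariant} holds for $k$. Put $Y=X_k+X_k'$ and $\eta'=\eta_k/(1+1/d)$. Let $u_{k+1}$ be the least $s\ge2u_k$ at which $Y$ has hazard rate at least $\eta'$. Lemma~\ref{lm:ifr}(ii) gives $u_{k+1}-2u_k\le4d/\eta_k$. Hence
\[
\PP(Y\ge u_{k+1})\ge\tfrac12(1-\eta_k)^{4d/\eta_k}\ge\e^{-6d}.
\]
Take $b_k=\lceil10\Lambda/\PP(Y\ge u_{k+1})\rceil$. Then $b_k\le\e^{7d}$ and $\PP(X_{k+1}<u_{k+1})\le N^{-10}$. Since $Y$ is IFR, its hazard rate is at least $\eta'$ beyond $u_{k+1}$. For $s\ge u_{k+1}+d/\eta_{k+1}$ it follows that $b_k\PP(Y\ge s)\le11\Lambda\e^{-d}\le1/d$, and so
\[
\frac{\PP(X_{k+1}=s)}{\PP(X_{k+1}\ge s)}\ge\frac{b_k\PP(Y=s)\,\PP(Y<s)^{b_k-1}}{b_k\PP(Y\ge s)}\ge\eta'\Big(1-\frac1d\Big)\ge\eta_{k+1}.
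\]
This completes the induction.

\subsubsection{Heights in an isolated group}
Put $v=u_K/T$. By \eqref{eq:sizes}, we have $0\le v2^k\ell-u_k\le4d/\eta_K$ for $k\le K$, and $v=v_0+O(d/\Lambda)$. By \eqref{eq:invariant}, each copy of $X_k$ is within $O(\Lambda/\eta_K)$ of $v2^k\ell$, except with probability $2N^{-10}$.

Consider a group of level $K$ on its own. Following the binary expansion of $\lfloor t/\ell\rfloor$, the height of a member at time $t\le T$ is a sum of at most $K+1$ such copies, plus a part of one copy of $X_0$. Fewer than $N^3$ copies occur in all. So, with probability at least $1-N^{-6}$, every member $x$ satisfies
\begin{equation}\label{eq:tube}
|h_x(t)-vt|\le C\Lambda^5\Delta^{3/8}\le\Delta^{3/4}\qquad\text{for all }t\le T.
\end{equation}

\subsubsection{Joining two groups}
A group of level $K$ has at most $2\e^{7dK}\le2N^{7/8}$ members. Take two such groups, and call the remaining miners \emph{relays}. At each multiple of $\Delta/3$, every relay receives the chains of all miners, and every miner receives the chains of all relays.

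An interval of length $\Delta$ contains two of these times in its interior, so (B) holds. To check (G), cut an interval $J$ with $|J|\ge\Delta$ at the multiples of $\ell$ and of $\Delta/3$. This gives at most $2|J|/\ell$ pieces. In each piece a path stays at one relay or in one group of level $0$. Hence
\[
\E\,\e^{H(J)}\le N^{2|J|/\ell}\e^{2(\e-1)|J|}\le\e^{5|J|}.
\]

With probability at least $1-1/N$, both groups would satisfy \eqref{eq:tube} in isolation, and up to time $T$ no relay mines more than $(1+v_0)\Delta/6$ blocks between successive multiples of $\Delta/3$. Work on this event. By induction over these multiples $t\le T$, just before time $t$ every relay has height at most
\[
v(t-\Delta/3)+\Delta^{3/4}+(1+v_0)\Delta/6<vt-\Delta^{3/4}.
\]
So no member of a group adopts the chain of a relay. The two groups evolve in isolation until time $T$, and share only the genesis block. \qed

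\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lm:q}}\label{app:q}

\subsubsection{Proof of (i)}
Given $S_W=k$, the $k$ blocks fall independently into the slots of $W$. The event $U(\D)$ is increasing in $w$, so its conditional probability is non-decreasing in $k$. The claim follows because $S_W$ is Poisson with mean at least $|W|$.

\subsubsection{Proof of (ii)}
For an integer sequence $S$, not necessarily starting at $0$, let $f(S)$ be the product of the indicator of $U(\D)$ and the Poisson probabilities of the increments in $W$. Each factor is a log-concave function of one difference $S_\tau-S_\sigma$. Therefore $f$ is unchanged when a constant is added to $S$, and
\begin{equation}\label{eq:lattice}
f(S\vee S')\,f(S\wedge S')\ge f(S)\,f(S').
\end{equation}
The Ahlswede--Daykin inequality \cite{AD} states that \eqref{eq:lattice} extends to sets: $f(\mathcal A\vee\mathcal B)f(\mathcal A\wedge\mathcal B)\ge f(\mathcal A)f(\mathcal B)$. Here $f$ is summed over each set, and $\mathcal A\vee\mathcal B$ and $\mathcal A\wedge\mathcal B$ are the sets of pairwise maxima and minima.

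Let $\mathcal A$ consist of the sequences with the changed increments outside $W$ and $(S_l,S_r)=(-k-d,n)$. Let $\mathcal B$ consist of those with the original increments outside $W$ and $(S_l,S_r)=(-k,0)$. Sequences in $\mathcal A$ lie below those in $\mathcal B$ at all indices up to $l$, and above them at all indices from $r$ on. Hence $f(\mathcal A\vee\mathcal B)\le q(k+n)$ and $f(\mathcal A\wedge\mathcal B)\le q'(k+d)$. Since $f(\mathcal A)=q'(k+d+n)$ and $f(\mathcal B)=q(k)$, the inequality follows. The last statement is the case $q'=q$.

\subsubsection{Proof of (iii)}
Fix the weights outside $W$. The constraints in $\D$ that involve $W$ become constraints of the form \eqref{eq:constraint} on $S_l,\dots,S_r$. When $q(k)>0$, let $\mu_k$ be the law proportional to $f$ on such sequences with $S_l=0$ and $S_r=k$.

Consider the Markov chain that resamples a uniformly chosen interior coordinate from its conditional law under $\mu_k$. It is reversible, and it is irreducible. Indeed, the support of $\mu_k$ is finite and closed under minima, so it has a least element $S^{\min}$. From any $S$ we can reach $S^{\min}$ by lowering the coordinates to their minimal values from left to right, and no constraint is violated on the way.

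Let $d>0$. Run the chains for $\mu_k$ and $\mu_{k+d}$ together, updating the same coordinate with the same quantile. By \eqref{eq:lattice}, the conditional law of a coordinate is stochastically increasing in the other coordinates. It also commutes with adding a constant. So the relation $S\le S'\le S+d$ is preserved. It holds initially if $S'$ is obtained from $S$ by adding $d$ to the last coordinate. A stationary law of the joint chain on such pairs is a coupling of $\mu_k$ and $\mu_{k+d}$ with $S\le S'\le S+d$.

Sample $w'$ from this coupling given $w$, using it in the reverse direction for negative shifts. Given the outside weights, the left-hand side of \eqref{eq:move} is the sum of $q(k+d)\mu_{k+d}(F)$ over those $k$ with $q(k)q(k+d)>0$. This is at most the conditional expectation of $F$.

Finally, let $d>0$. The constraints inside $W$ belong to $\D$ and hold for $w'$. Any other constraint has $\sigma\le l$ or $\tau\ge r$, and in either case $S'_\tau-S'_\sigma\ge S_\tau-S_\sigma$. \qed

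\subsection{Proof of Lemma~\ref{lm:riesz}}\label{app:riesz}
Divide $\{1,\dots,M\}$ into four equal consecutive parts, and repeat, to obtain a tree of depth $h$. We choose a leaf $j$ by a random descent from the root, and let $p_j(\Phi)$ be its probability. The vectors
\[
u=\tfrac12(1,-1,-1,1),\qquad v=\tfrac1{\sqrt{20}}(1,-3,3,-1)
\]
are orthonormal, and orthogonal to $(1,1,1,1)$ and $(1,2,3,4)$. At a node, let $\varphi\in\R^4$ list the averages of $\Phi$ over the four children, and put
\[
z=(\langle u,\varphi\rangle,\langle v,\varphi\rangle),\qquad D=\sqrt{B+|z|^2},\qquad
X=\frac{z_1-z_2}{10D},\qquad Y=\frac{z_1+z_2}{10D}.
\]
We move to child $i$ with probability $P_i(z)=\frac14+Xu_i+Yv_i\ge\frac1{10}$. The second derivatives of $\log P_i$ are $O(1/B)$, uniformly in $z$. The mean of $i$ is always $5/2$. Hence, given that the descent passes through a node, the mean of $j$ is the centre of that node.

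Fix $\Phi$ with oscillation at most $B$. In one step, the average of $\Phi$ over the current node increases in expectation by $Xz_1+Yz_2=|z|^2/(10D)$. Summing over the $h$ steps gives $\E\sum|z|^2/D\le10B$. Since $D\le\sqrt B+|z|^2/D$ and $h\ge\sqrt B$, we obtain $\E\sum D\le11h\sqrt B$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:invD}
\E\sum\frac1D\ge\frac h{11\sqrt B}.
\end{equation}

Now replace $\Phi$ by $\Phi+\one_{\ge j}$, where $j$ is the chosen leaf. At each node of the descent, $z$ changes by a vector of norm at most $2$. Given that child $i$ is chosen there, the mean change of $\varphi$ is $(0,\dots,0,\frac12+\theta,1,\dots,1)$, with the middle entry in position $i$. Here $\theta>0$ is the reciprocal of twice the size of a child. Let $\zeta_i$ be the corresponding mean change of $z$. A direct computation gives
\[
\sum_iu_i\zeta_i=\Big(\theta,-\frac1{\sqrt{20}}\Big),\qquad\sum_iv_i\zeta_i=\Big(\frac1{\sqrt{20}},\theta\Big).
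\]
By Taylor's formula, the expected change of $\log P_i$ at this node is, up to an error $O(1/B)$,
\[
\sum_i\nabla P_i\cdot\zeta_i=\theta\,(\partial_1X+\partial_2Y)+\frac1{\sqrt{20}}(\partial_1Y-\partial_2X).
\]
Both brackets equal $(2B+|z|^2)/(10D^3)$, which is at least $1/(10D)$. Summing over the steps and using \eqref{eq:invD}, we find for large $B$ that
\[
\E\log\frac{p_j(\Phi+\one_{\ge j})}{p_j(\Phi)}\ge\frac h{110\sqrt{20B}}-O\Big(\frac hB\Big)\ge\frac{c_0h}{\sqrt B}.
\]
The expectation of the ratio itself is $\sum_jp_j(\Phi+\one_{\ge j})$, so Jensen's inequality completes the proof. \qed

\subsection{Proof of Lemma~\ref{lm:ifr}}\label{app:ifr}

\subsubsection{Proof of (i)}
For maxima, it suffices that $\log(1-(1-\e^u)^b)$ is increasing and concave in $u<0$. This holds because its derivative is $b/\sum_{i=0}^{b-1}(1-\e^u)^{-i}$.

For sums, let $X,X'$ be independent and IFR, and let $r$ be the hazard rate of $X'$. For $\epsilon\in\{0,1\}$, let $\nu_\epsilon$ be the law of $X-\epsilon$ given $X+X'\ge s+\epsilon$. The hazard rate of the sum at $s+\epsilon$ is the mean of $r(s-\cdot)$ under $\nu_\epsilon$. It therefore suffices to show that $\nu_1$ is stochastically smaller than $\nu_0$.

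To sample $\nu_\epsilon$, choose $j$ with weight $\PP(X'=s-j)\PP(X\ge j+\epsilon)$, and then sample $X-\epsilon$ given $X-\epsilon\ge j$. The law in the second stage is stochastically increasing in $j$. Since $X$ is IFR, each stage gives a stochastically smaller result when $\epsilon=1$.

\subsubsection{Proof of (ii)}
Let $s_0\le j\le s-s_0$. If $X+X'\ge s$, then $X'\le j$, or $X<s-j$, or both $X'\ge j$ and $X\ge s-j$. Use $\PP(X\ge i)\le\PP(X=i)/\eta$ for $i\ge s_0$, applied to $X$ in the first case, to $X'$ in the second, and to both in the third. This gives
\[
\PP(X+X'\ge s)\le\frac{\PP(X+X'=s)}\eta+\frac{\PP(X'=j)\,\PP(X=s-j)}{\eta^2}.
\]
Now average over the $s-2s_0+1$ values of $j$. \qed

\end{document}
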